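# Simple current extensions and the symmetry of the Jacobi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Li and Mason proved that the deformations of a vertex operator algebra along a lattice of semisimple weight one primary vectors form a generalized vertex algebra, and that identifying isomorphic deformations gives an abelian intertwining algebra. We give a short proof of both statements. The generalized Jacobi identity is obtained from the Jacobi identity of the original algebra by applying one lemma three times. No normal ordering is needed.

## 1 Introduction

Generalized vertex algebras and abelian intertwining algebras [DL] allow the vertex operators to have fractional powers of the variable. They are the structures one expects on a sum of simple currents. The basic examples come from rational lattices, and the main theorem of [DLM] extends these examples as follows.

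Let $V$ be a simple vertex operator algebra and $L$ a lattice of semisimple weight one primary vectors generating a Heisenberg algebra. Li's operator $\Delta(\alpha,z)$ deforms $V$ into a twisted module $V^{(\alpha)}$ for each $\alpha\in L$. Then $U=\bigoplus_{\alpha\in L}V^{(\alpha)}$ is a generalized vertex algebra [DLM, Theorem 3.5]. The quotient $\bar U$, in which each isomorphism class occurs once, is an abelian intertwining algebra [DLM, Theorem 3.21]. In this paper we reprove these results, with the same explicit vertex operators and without assuming that $V$ is simple.

The proof in [DLM] brings all three terms of the Jacobi identity into normally ordered form. This requires formulas for moving exponentials of Heisenberg operators past each other and past vertex operators, and a formula for the vertex operator of $E^-(\alpha,z)a$. Tuite and Zuevsky [TZ] use the same method for Heisenberg algebras. One could instead build $U$ from Li's theorem on vacuum spaces [Li5] and the lattice algebras of [DL], or from the existence theorem of Bakalov and Kac [BK]. These routes rest on a normal ordering calculation together with a general theorem, and the explicit operators must still be identified afterwards. The tensor category approach [EMS, Section 4] assumes rationality and $C_2$-cofiniteness.

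Our argument is the following. Call $(\alpha,\beta,\gamma)$ *good* if the Jacobi identity holds on $V^{(\alpha)}\times V^{(\beta)}\times V^{(\gamma)}$. Suppose that $(0,\alpha,\beta)$ is good. By cyclic symmetry $(\alpha,\beta,0)$ is good. Deforming its last entry from $0$ to $\gamma$ requires only a commutator formula for the Heisenberg operators, and that formula is part of the hypothesis on $(0,\alpha,\beta)$. Hence $(\alpha,\beta,\gamma)$ is good. Starting from $V$ itself, we obtain
$$(0,0,0)\ \Longrightarrow\ (0,0,\alpha)\ \Longrightarrow\ (0,\alpha,\beta)\ \Longrightarrow\ (\alpha,\beta,\gamma).\tag{1.1}$$

The ingredients come from earlier work. The $S_3$-symmetry of the Jacobi identity is due to Frenkel, Huang and Lepowsky [FHL]. The operator $\Delta(\alpha,z)$, its conjugation formula, and its use together with skew-symmetry to construct intertwining operators are due to Li [Li2–Li4]; see also [DLM, Section 2]. The first two arrows of (1.1) are essentially his results. What we add is that the same step can be taken a third time, and that this proves the whole identity. We have not found this observation in the literature. For the quotient we use vacuum-like vectors [Li1], and the cocycle is modeled on [DL, Chapter 12], as it is in [DLM].

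In Section 2 we define the vertex operators and check translation covariance and skew-symmetry. Section 3 carries out (1.1), and Section 4 treats the quotient. The proofs of the two theorems use only formal calculus and the standard consequences of the axioms for $V$, namely the commutator formula, skew-symmetry and the $L(-1)$-bracket formula [FHL], [LL].

## 2 Deformed modules and vertex operators

In this section we recall the construction of $U$ and establish two properties of its vertex operators. Binomials are always expanded in nonnegative powers of the second summand, and $(-z)^s=e^{\pi\mathrm i s}z^s$.

Let $(V,Y,\mathbf 1,\omega)$ be a vertex operator algebra. Let $H\subset V_1$ be a subspace with a nondegenerate symmetric bilinear form such that
$$L(n)h=\delta_{n,0}h,\qquad h(n)h'=\delta_{n,1}\langle h,h'\rangle\mathbf 1\qquad(h,h'\in H,\ n\ge0).$$
Thus $[h(m),h'(n)]=m\delta_{m+n,0}\langle h,h'\rangle$ and $[L(m),h(n)]=-nh(m+n)$. Assume that each $h(0)$ is semisimple. Then $V=\bigoplus_{\lambda\in P}V^\lambda$, where $h(0)=\langle h,\lambda\rangle$ on $V^\lambda$ and $P\subset H$ is the group generated by the weights that occur.

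Let $L\subset H$ be a finitely generated subgroup. Put $A=L\times P$ and
$$U=V\otimes\mathbb C[L],\qquad V^{(\alpha)}=V\otimes e^\alpha,\qquad U^{(\alpha,\lambda)}=V^\lambda\otimes e^\alpha .$$
We identify $V$ with $V^{(0)}$. The words *degree* and *homogeneous* refer to the $A$-grading. For $p=(\alpha,\lambda)$ and $q=(\beta,\mu)$ set
$$\eta(p,q)=-\langle\alpha,\beta\rangle-\langle\alpha,\mu\rangle-\langle\beta,\lambda\rangle,\qquad
\varepsilon(p,q)=e^{\pi\mathrm i\langle\alpha,\mu\rangle},\qquad
C(p,q)=\frac{\varepsilon(p,q)}{\varepsilon(q,p)}.$$
A homogeneous vector used as an argument of such a function stands for its degree.

For $\alpha\in H$ define
$$E(\alpha,z)=\exp\sum_{k\ge1}\frac{\alpha(-k)}{k}z^k,\qquad
\Lambda_\alpha(z)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}\alpha(k)}{k}z^{-k},\qquad
\Delta(\alpha,z)=z^{\alpha(0)}\Lambda_\alpha(z).$$
Since $\alpha(k)$ lowers the weight by $k$, we have $\Lambda_\alpha(z)a\in V[z^{-1}]$ for every $a\in V$.

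**Definition 2.1** ([DLM, Definition 3.3]). For $u=a\otimes e^\alpha$ and $v=b\otimes e^\beta$ let
$$Y(u,z)v=z^{\langle\alpha,\beta\rangle}E(\alpha,z)\,Y(\Delta(\beta,z)a,z)\,\Delta(\alpha,-z)b\otimes e^{\alpha+\beta}.\tag{2.1}$$

For $\alpha=0$ this is the deformed action $Y(\Delta(\beta,z)a,z)$ of $V$ on $V^{(\beta)}$. For $\alpha=\beta=0$ it is the vertex operator of $V$.

It is convenient to remove the fractional powers. For $u\in U^p$ and $v\in U^q$ we have
$$Y(u,z)v=\varepsilon(u,v)\,z^{-\eta(u,v)}X(u,z)v,\tag{2.2}$$
where
$$X(u,z)v=E(\alpha,z)\,Y(\Lambda_\beta(z)a,z)\,\Lambda_\alpha(-z)b\otimes e^{\alpha+\beta}\ \in\ U^{p+q}((z)).$$

Note that $\Delta(\beta,z)h=h+\langle\beta,h\rangle z^{-1}\mathbf 1$ and $\Delta(\beta,z)\omega=\omega+z^{-1}\beta+\frac12\langle\beta,\beta\rangle z^{-2}\mathbf 1$. So the modes of $Y(h,z)$ and $Y(\omega,z)$ act on the first factor of $V\otimes e^\beta$ by
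$$h(n)+\delta_{n,0}\langle\beta,h\rangle\qquad\text{and}\qquad L(n)+\beta(n)+\tfrac12\delta_{n,0}\langle\beta,\beta\rangle.\tag{2.3}$$
They preserve degrees. When $h(n)$, $L(n)$, $\Lambda_\gamma$ or $\Delta$ is applied to a vector of $U$, these modes are meant. We write $\mathcal D$ for $L(-1)$ on $U$. It acts on $V^{(\beta)}$ through the operator $\mathcal D_\beta=L(-1)+\beta(-1)$ on $V$.

Let $s_\gamma$ be multiplication by $e^\gamma$ on $U$. Since $\Lambda_{\beta+\gamma}=\Lambda_\beta\Lambda_\gamma$, the definitions give
$$X(u,z)s_\gamma=s_\gamma X(\Lambda_\gamma(z)u,z),\qquad Y(u,z)s_\gamma=s_\gamma Y(\Delta(\gamma,z)u,z).\tag{2.4}$$

**Lemma 2.2.** *For $u,v\in U$,*
$$[\mathcal D,Y(u,z)]=\frac{d}{dz}Y(u,z),\tag{2.5}$$
$$X(u,z)v=e^{z\mathcal D}X(v,-z)u.\tag{2.6}$$

**Proof.** The operator applied to $b$ in (2.1) is $G_1G_2G_3$, where
$$G_1=E(\alpha,z),\qquad G_2=Y(\Delta(\beta,z)a,z),\qquad G_3=z^{\langle\alpha,\beta\rangle}\Delta(\alpha,-z).$$
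For $G_1$ and $G_3$ use $[\mathcal D_\beta,\alpha(n)]=-n\alpha(n-1)-\delta_{n,1}\langle\alpha,\beta\rangle$. For $G_2$ use the commutator formula in $V$. With a prime denoting $d/dz$, we get
$$\begin{aligned}
[\mathcal D_\beta,G_1]&=\sum_{k\ge1}\alpha(-k-1)z^k\,G_1=G_1'-\alpha(-1)G_1,\\
[\mathcal D_\beta,G_2]&=Y\Big(\Big(L(-1)+\sum_{k\ge0}(-1)^k\beta(k)z^{-k-1}\Big)\Delta(\beta,z)a,\,z\Big)=G_2',\\
[\mathcal D_\beta,G_3]&=\Big(\langle\alpha,\beta\rangle z^{-1}+\sum_{k\ge0}\alpha(k)z^{-k-1}\Big)G_3=G_3'.
\end{aligned}$$
As $\mathcal D_{\alpha+\beta}=\mathcal D_\beta+\alpha(-1)$, the Leibniz rule gives (2.5).

The first line says $G_1'=\mathcal D_{\alpha+\beta}G_1-G_1\mathcal D_\beta$, and $G_1$ has constant term $1$. Hence $E(\alpha,z)=e^{z\mathcal D_{\alpha+\beta}}e^{-z\mathcal D_\beta}$ for all $\alpha$ and $\beta$. It follows that
$$E(\alpha,z)e^{z\mathcal D_0}=e^{z\mathcal D_{\alpha+\beta}}E(\beta,-z).$$
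Apply both sides to $Y(\Lambda_\alpha(-z)b,-z)\Lambda_\beta(z)a$. By skew-symmetry in $V$ the result is (2.6). $\Box$

## 3 Generalized vertex algebras

In this section we prove the Jacobi identity for $U$. Write
$$\delta_1=z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big),\qquad
\delta_2=z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big),\qquad
\delta_3=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big).$$
We use two standard rules [LL, Chapter 2]. First, $x^{-1}\delta\big(\frac{y-t}{x}\big)=y^{-1}\delta\big(\frac{x+t}{y}\big)$. Second, when this series multiplies an element of $U((y))((t))$, one may replace $y$ by $x+t$ in that element.

The generalized Jacobi identity for homogeneous $u,v,w$ is
$$\begin{aligned}
&\delta_1\Big(\frac{z_1-z_2}{z_0}\Big)^{\eta(u,v)}Y(u,z_1)Y(v,z_2)w
-C(u,v)\,\delta_2\Big(\frac{z_2-z_1}{z_0}\Big)^{\eta(u,v)}Y(v,z_2)Y(u,z_1)w\\
&\qquad=\delta_3\Big(\frac{z_2+z_0}{z_1}\Big)^{\eta(u,w)}Y(Y(u,z_0)v,z_2)w.
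\end{aligned}\tag{3.1}$$
A *generalized vertex algebra* for $(A,\eta,C)$ is an $A$-graded space with operators $Y(u,z)v\in z^{-\eta(p,q)}U^{p+q}((z))$, for $u\in U^p$ and $v\in U^q$, which satisfy (3.1). The usual vacuum, creation, Virasoro and $L(-1)$-derivative axioms must hold, and $L(0)$ must be semisimple on each $U^p$. See [DL, Chapter 9], and [Li5, Section 2] for complex exponents.

Put
$$R(u,v,w;x,y)=(1-y/x)^{\eta(u,v)}X(u,x)X(v,y)w\ \in\ U((x))((y)).$$
Substitute (2.2) into (3.1) and cancel the common factor
$$\varepsilon(u,v)\varepsilon(u,w)\varepsilon(v,w)\,z_0^{-\eta(u,v)}z_1^{-\eta(u,w)}z_2^{-\eta(v,w)}.$$
Then (3.1) becomes $J(u,v,w)=0$, where
$$\begin{aligned}
J(u,v,w)={}&\delta_1R(u,v,w;z_1,z_2)-\delta_2R(v,u,w;z_2,z_1)\\
&-\delta_3(1+z_0/z_2)^{\eta(u,w)}X(X(u,z_0)v,z_2)w.
\end{aligned}\tag{3.2}$$
Only integral powers occur here. By (2.6), the last term is $-\delta_3e^{z_2\mathcal D}R(w,u,v;-z_2,z_0)$.

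**Lemma 3.1.** *If $J(u,v,w)=0$, then $J(v,w,u)=0$.*

**Proof.** Exponentiating (2.5) gives $Y(u,x)e^{y\mathcal D}=e^{y\mathcal D}Y(u,x-y)$. By (2.2) this reads
$$X(u,x)e^{y\mathcal D}v=(1-y/x)^{-\eta(u,v)}e^{y\mathcal D}X(u,x-y)v.$$
Apply this after writing $X(v,y)w=e^{y\mathcal D}X(w,-y)v$. Since $(1-y/x)^{-1}=1+y/(x-y)$, we obtain
$$\begin{aligned}
R(u,v,w;x,y)&=(1-y/x)^{-\eta(u,w)}e^{y\mathcal D}X(u,x-y)X(w,-y)v\\
&=e^{y\mathcal D}R(u,w,v;x-y,-y).
\end{aligned}\tag{3.3}$$

The substitution $(z_0,z_1,z_2)\mapsto(z_2,-z_0,-z_1)$ sends $(\delta_1,\delta_2,\delta_3)$ to $(-\delta_2,\delta_3,-\delta_1)$. It therefore sends $J(v,w,u)$ to
$$\delta_1e^{-z_1\mathcal D}R(u,v,w;z_1,z_2)-\delta_2R(v,w,u;-z_0,-z_1)-\delta_3R(w,v,u;-z_1,-z_0).$$
In each term the coefficient of any $z_0^mz_2^n$ lies in $U((z_1))$, on which $e^{z_1\mathcal D}$ is invertible. Apply $e^{z_1\mathcal D}$. Then replace $-z_0$ by $z_2-z_1$ in the second term, and $z_1$ by $z_2+z_0$ in the third. By (3.3) the result is
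$$\delta_1R(u,v,w;z_1,z_2)-\delta_2R(v,u,w;z_2,z_1)-\delta_3e^{z_2\mathcal D}R(w,u,v;-z_2,z_0),$$
which is $J(u,v,w)$. So the two series vanish together. $\Box$

As in the introduction, $(\alpha,\beta,\gamma)\in L^3$ is *good* if $J(u,v,w)=0$ for all homogeneous $u\in V^{(\alpha)}$, $v\in V^{(\beta)}$ and $w\in V^{(\gamma)}$.

**Lemma 3.2.** *If $(0,\alpha,\beta)$ is good, then $(\alpha,\beta,\gamma)$ is good for every $\gamma\in L$.*

**Proof.** Let $u\in U^{(\alpha,\lambda)}$ and $v\in U^{(\beta,\mu)}$. The vector $\gamma\in V$ has degree $0$, so the hypothesis gives the ordinary Jacobi identity for the three vectors $\gamma,u,v$. In particular it gives the commutator formula
$$\gamma(n)X(u,z_0)v=\sum_{k\ge0}\binom nk z_0^{n-k}X(\gamma(k)u,z_0)v+X(u,z_0)\gamma(n)v.$$
We may write $X$ for $Y$ here because the $\gamma(k)$ preserve degrees.

For $f(x)=\sum_{n\ge0}f_nx^n$ put $\gamma[f]=\sum f_n\gamma(n)$. The formula says that the map $u\otimes v\mapsto X(u,z_0)v$ intertwines
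$$\gamma[f(z_0+x)]\otimes1+1\otimes\gamma[f]\qquad\text{with}\qquad\gamma[f].$$
Take $f(x)=\log(1+x/z_2)$. Both operators are then power series in $z_2^{-1}$ without constant term, so the map also intertwines their exponentials. Now $\exp\gamma[f]=\Lambda_\gamma(z_2)$, and
$$f(z_0+x)=\log\Big(1+\frac{z_0}{z_2}\Big)+\log\Big(1+\frac{x}{z_2+z_0}\Big).$$
Since $\gamma(0)$ acts on $u$ by $m=\langle\gamma,\alpha+\lambda\rangle$, we conclude that
$$\Lambda_\gamma(z_2)X(u,z_0)v=(1+z_0/z_2)^m\,X(\Lambda_\gamma(z_2+z_0)u,z_0)\Lambda_\gamma(z_2)v.\tag{3.4}$$
Both sides lie in $U[z_2^{-1}]((z_0))$.

Let $w\in V$ be homogeneous. We claim that
$$J(u,v,s_\gamma w)=s_\gamma J(\Lambda_\gamma(z_1)u,\Lambda_\gamma(z_2)v,w).\tag{3.5}$$
For the first two terms of (3.2) this is (2.4). For the third, apply (2.4) and then (3.4). The factor $(1+z_0/z_2)^m$ cancels because $\eta(u,s_\gamma w)=\eta(u,w)-m$, and $\delta_3$ turns $\Lambda_\gamma(z_2+z_0)u$ into $\Lambda_\gamma(z_1)u$. This proves (3.5).

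By Lemma 3.1, $(\alpha,\beta,0)$ is good. The vectors $\Lambda_\gamma(z_1)u$ and $\Lambda_\gamma(z_2)v$ are finite sums with coefficients in $U^{(\alpha,\lambda)}$ and $U^{(\beta,\mu)}$. So the right side of (3.5) is zero. $\Box$

**Theorem 3.3.** *$(U,Y,\mathbf 1,\omega)$ is a generalized vertex algebra for $(A,\eta,C)$.*

**Proof.** The triple $(0,0,0)$ is good because $V$ is a vertex operator algebra. Three applications of Lemma 3.2 show that $(0,0,\alpha)$, $(0,\alpha,\beta)$ and $(\alpha,\beta,\gamma)$ are good. This proves (3.1).

The condition on degrees and powers of $z$ is (2.2). We have $Y(\mathbf 1,z)=1$ by (2.1), and hence $Y(u,z)\mathbf 1=e^{z\mathcal D}u$ by (2.6). By (2.3), $L(0)$ is semisimple. Finally, (3.1) with $u=\omega$ gives the commutator formula for the $L(n)$. This yields the Virasoro relations, and also $Y(\mathcal Dv,z)=[\mathcal D,Y(v,z)]$, which equals $\frac d{dz}Y(v,z)$ by (2.5). $\Box$

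**Remark 3.4.** Rationality of the exponents was not used. In the rational setting of [DLM], choose $T$ so that $\frac1T\mathbb Z$ contains $\langle L,P\rangle$ and all $\frac12\langle\alpha,\alpha\rangle$ with $\alpha\in L$. Then all exponents and weights, and all the numbers $\frac12\eta(p,p)$, lie in $\frac1T\mathbb Z$. So the algebras of Theorems 3.3 and 4.3 have level $T$ in the sense of [DL].

**Remark 3.5.** Let $M$ be a $V$-module on which the $h(0)$ are semisimple. Then $V\oplus M$ is a vertex algebra in which $M$ is an ideal of square zero [LL, Section 4.8]. We used the grading restrictions on $V$ only to know that $\Lambda_\alpha(z)a$ is a polynomial in $z^{-1}$, and this remains true in $V\oplus M$. The same proof therefore shows that $M\otimes\mathbb C[L]$ is a $U$-module, which is [DLM, Theorem 3.6].

**Example 3.6.** Let $V$ be the Heisenberg vertex operator algebra of $H$. Then $P=0$ and $C=1$, and Theorem 3.3 gives the generalized vertex algebra of the lattice $L$ with trivial cocycle [DL], [TZ].

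## 4 Abelian intertwining algebras

In this section we identify the isomorphic summands of $U$. The isomorphisms between them turn out to be vertex operators, so their properties can be read off from Theorem 3.3.

Following [DLM], let
$$L_0=\{\kappa\in L\mid \langle\kappa,P\rangle\subset\mathbb Z\ \text{ and }\ V^{(\kappa)}\cong V\text{ as }V\text{-modules}\}.$$
By (2.4), conjugation by $s_\gamma$ carries a $V$-isomorphism $V^{(\alpha)}\to V^{(\beta)}$ to a $V$-isomorphism $V^{(\alpha+\gamma)}\to V^{(\beta+\gamma)}$. So $\alpha-\beta\in L_0$ exactly when $V^{(\alpha)}$ and $V^{(\beta)}$ have the same twist $e^{-2\pi\mathrm i\alpha(0)}=e^{-2\pi\mathrm i\beta(0)}$ and are isomorphic. In particular $L_0$ is a subgroup.

**Lemma 4.1.** *The lattice $L_0$ is even and is contained in $P$. Let $\kappa\in L_0$, and extend a $V$-isomorphism $\phi:V\to V^{(\kappa)}$ to a bijection of $U$ commuting with all $s_\beta$. Then $t=\phi(\mathbf 1)$ has degree $(\kappa,-\kappa)$, and $Y(t,z)=\phi$.*

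**Proof.** Like $\mathbf 1$, the vector $t$ is killed by $L(0)$ and by $h(n)$ for $h\in H$, $n\ge0$. By (2.3), $t=c\otimes e^\kappa$, where $c\in V^{-\kappa}$ has weight $\frac12\langle\kappa,\kappa\rangle$. Hence $\kappa\in P$ and $\langle\kappa,\kappa\rangle\in2\mathbb Z$.

Let $b\in V^\mu$ and $n=\langle\kappa,\mu\rangle\in\mathbb Z$. By (2.2) and (2.6),
$$Y(t,z)b=(-z)^ne^{z\mathcal D}X(b,-z)t=e^{z\mathcal D}Y(b,-z)t=\phi\big(e^{z\mathcal D}Y(b,-z)\mathbf 1\big)=\phi(b).$$
Since $\Delta(\beta,z)t=t$, the operator $Y(t,z)$ commutes with every $s_\beta$ by (2.4). So it equals $\phi$ on $U$. $\Box$

Set $D=\{(\kappa,-\kappa)\mid\kappa\in L_0\}\subset A$. Fix an alternating bicharacter $C_1$ of $L$ such that
$$C_1(\kappa,\kappa')^2=(-1)^{\langle\kappa,\kappa'\rangle}\qquad(\kappa,\kappa'\in L_0).\tag{4.1}$$
To obtain one, take a basis $\kappa_1,\dots,\kappa_r$ of $L_0$ and an alternating $\mathbb Q$-bilinear form $\theta$ on $\mathbb Q\otimes L$ with $\theta(\kappa_m,\kappa_n)=\langle\kappa_m,\kappa_n\rangle$ for $m<n$. As $L_0$ is even, $C_1=e^{\pi\mathrm i\theta/2}$ satisfies (4.1). We regard $C_1$ as a bicharacter of $A$ through the projection to $L$.

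Define
$$Y'(u,z)v=C_1(v,u)\,Y(u,z)v,\qquad \bar C=C\,C_1^{-2},\qquad \Omega=e^{\pi\mathrm i\eta}\,\bar C.$$
Passing from $Y$ to $Y'$ only changes the bicharacter $\varepsilon$ in (2.2). So $Y'$ satisfies (3.1) with $\bar C$ in place of $C$. For $d=(\kappa,-\kappa)\in D$ and $q=(\beta,\mu)\in A$, the definitions give
$$\eta(d,q)=-\langle\kappa,\mu\rangle\in\mathbb Z,\qquad
\Omega(d,q)=\Omega(q,d)^{-1}=e^{\pi\mathrm i\langle\kappa,\beta\rangle}C_1(\kappa,\beta)^{-2}.\tag{4.2}$$
Thus (4.1) says that the bicharacter $\Omega$ is trivial on $D\times D$.

**Lemma 4.2.** *There is a representation $d\mapsto\pi_d$ of $D$ on $U$ such that $\pi_dU^p=U^{p-d}$ and, for homogeneous $u,v$,*
$$\pi_dY'(u,z)v=Y'(u,z)\pi_dv=\Omega(d,v)\,Y'(\pi_du,z)v.\tag{4.3}$$

**Proof.** For each $d$ in a basis of $D$ choose $t\in U^d$ as in Lemma 4.1. Then $\ell_d=Y'(t,z)$ is a bijection of degree $d$ which does not depend on $z$. By (4.2), the exponents in the Jacobi identity for $t$ and $u$ are integers, and that identity reads
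$$\delta_1\,\ell_dY'(u,z_2)-\Omega(d,u)\,\delta_2\,Y'(u,z_2)\ell_d=\delta_3\,Y'(\ell_du,z_2).$$
The coefficients of $z_0^{-1}z_1^0$ and $z_0^0z_1^{-1}$ give
$$\ell_dY'(u,z)=\Omega(d,u)\,Y'(u,z)\ell_d=Y'(\ell_du,z).\tag{4.4}$$
Taking for $u$ another of the chosen vectors shows that the $\ell_d$ commute. So they extend to a representation of $D$. The relations (4.4) are preserved by products and inverses, and hence hold for all $d\in D$.

Put $\pi_du=\Omega(d,u)\ell_{-d}u$. This is again a representation because $\Omega$ is trivial on $D\times D$, and (4.3) is (4.4) for $-d$. $\Box$

We recall the definition from [DL, Chapter 12], in the notation of [EMS, Section 4]. A *normalized abelian $3$-cocycle* on an abelian group $\bar A$ is a pair of $\mathbb C^\times$-valued functions $(F,\bar\Omega)$ which equal $1$ when an argument is $0$ and satisfy
$$\begin{aligned}
F(i,j,k)F(i,j+k,l)F(j,k,l)&=F(i,j,k+l)F(i+j,k,l),\\
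F(i,j,k)^{-1}\bar\Omega(i,j+k)F(j,k,i)^{-1}&=\bar\Omega(i,j)F(j,i,k)^{-1}\bar\Omega(i,k),\\
F(i,j,k)\bar\Omega(i+j,k)F(k,i,j)&=\bar\Omega(j,k)F(i,k,j)\bar\Omega(i,k).
\end{aligned}\tag{4.5}$$
Define $\bar\eta$ modulo $\mathbb Z$ by
$$e^{2\pi\mathrm i\bar\eta(i,j)}=\bar\Omega(i+j,i+j)\,\bar\Omega(i,i)^{-1}\bar\Omega(j,j)^{-1}.$$
An *abelian intertwining algebra* satisfies the axioms listed in Section 3, with $(\bar A,\bar\eta)$ in place of $(A,\eta)$ and with two changes in (3.1). For $u,v,w$ of degrees $i,j,k$, the right side is multiplied by $F(i,j,k)$, and $C(u,v)$ is replaced by
$$e^{-\pi\mathrm i\bar\eta(i,j)}F(j,i,k)^{-1}\bar\Omega(i,j)F(i,j,k).\tag{4.6}$$
The resulting identity does not depend on the representatives chosen for $\bar\eta$.

Now let $\bar A=A/D$. Choose representatives $p_i\in A$ for $i\in\bar A$, with $p_0=0$, and put $d_{i,j}=p_i+p_j-p_{i+j}\in D$. Since $D$ permutes the degrees freely, we may identify
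$$\bar U=U\Big/\sum_{d\in D}(\pi_d-1)U=\bigoplus_{i\in\bar A}U^{p_i}.$$
For $u\in U^{p_i}$ and $v\in U^{p_j}$ define $\bar Y(u,z)v=\pi_{d_{i,j}}Y'(u,z)v$.

**Theorem 4.3.** *The functions*
$$F(i,j,k)=\Omega(d_{i,j},p_k),\qquad\bar\Omega(i,j)=\Omega(p_i,p_j)$$
*form a normalized abelian $3$-cocycle on $\bar A$, and $(\bar U,\bar Y,\mathbf 1,\omega)$ is an abelian intertwining algebra for it.*

**Proof.** Normalization follows from $p_0=0$. We have
$$d_{i,j+k}+d_{j,k}=d_{i+j,k}+d_{i,j}.\tag{4.7}$$
So the ratio of the two sides of the first equation in (4.5) is $\Omega(d_{i,j},d_{k,l})=1$. As $F$ is symmetric in its first two arguments, the other two equations reduce, by (4.2), to
$$\Omega(p_i,p_{j+k}+d_{j,k})=\Omega(p_i,p_j)\Omega(p_i,p_k),\qquad
\Omega(p_{i+j}+d_{i,j},p_k)=\Omega(p_i,p_k)\Omega(p_j,p_k).$$
These hold because $\Omega$ is a bicharacter. By (4.1) and (4.2), $\Omega(p,p)=e^{\pi\mathrm i\eta(p,p)}$ depends only on $p+D$. So we may take $\bar\eta(i,j)=\eta(p_i,p_j)$, and then (4.6) equals $\bar C(p_i,p_j)$.

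Let $u,v,w$ have degrees $p_i,p_j,p_k$, and let $d$ be the element (4.7). By (4.3),
$$\begin{aligned}
\pi_dY'(u,z_1)Y'(v,z_2)w&=\bar Y(u,z_1)\bar Y(v,z_2)w,\\
\pi_dY'(v,z_2)Y'(u,z_1)w&=\bar Y(v,z_2)\bar Y(u,z_1)w,\\
\pi_dY'(Y'(u,z_0)v,z_2)w&=F(i,j,k)\,\bar Y(\bar Y(u,z_0)v,z_2)w.
\end{aligned}$$
Applying $\pi_d$ to the Jacobi identity for $Y'$ therefore gives the required identity for $\bar Y$.

On each $U^{p_i}\otimes U^{p_j}$, the map $\bar Y$ is $Y$ followed by a linear map into $U^{p_{i+j}}$ which does not depend on $z$. That map is the identity if $i=0$ or $j=0$. Hence the remaining axioms follow from Theorem 3.3. $\Box$

**Remark 4.4.** Let $S$ be a set of representatives of $L/L_0$ containing $0$. We may take the $p_i$ to be the elements of $S\times P$. Then $\bar U=\bigoplus_{\alpha\in S}V^{(\alpha)}$ contains each deformation exactly once, and $\bar Y(a,z)=Y(a,z)$ for $a\in V$. So $\bar U$ extends $V$ and its action on these modules.

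**Remark 4.5.** The operators $\bar Y$ are those of [DLM, Theorem 3.21]. For a basis element $d=(\kappa,-\kappa)$, our $\pi_d$ acts on $V^{(\beta)}$ as $C_1(\beta,\kappa)\bar\pi_\kappa$, where $\bar\pi_\kappa=e^{\pi\mathrm i\langle\kappa,\beta\rangle}\phi^{-1}$. This is the definition used there. In [DLM], $C_1^2$ is chosen to restrict on $L_0$ to the commutator of the $\bar\pi_\kappa$. The derivation of (4.4), with $1$ in place of $C_1$, shows that this commutator is $(-1)^{\langle\kappa,\kappa'\rangle}$, so that condition is (4.1).

Two constants in the arXiv statement of that theorem need correction. The factor printed as $CC_1$ should be $CC_1^{-2}$, as it is in the last display of the proof given there. The coefficient of the iterate should be $F=h^{-1}$, where $h$ is the cocycle defined there.
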